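\documentclass[pre,amssymb,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\nc}{\nu_{\text{c}}} \newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Convergent Scatterer Expansion and Third-order Density Corrections for
the Lyapunov Exponent of a Two-dimensional Random Lorentz Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider the positive Lyapunov exponent of a point particle moving
among randomly placed disks in the plane, averaged over the equilibrium
ensemble. Kinetic theory has given its expansion in the dimensionless scatterer
density $n$ through order $n^2$, without control of the remainder. We prove
that, both for overlapping and for non-overlapping scatterers, the expansion
continues with
$-\frac43n^3\ln^2n+A_2n^3\ln n+B_2n^3+\frac23n^4\ln^3n+O(n^4\ln^2n)$. For
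overlapping scatterers every coefficient is given in closed form or by
absolutely convergent integrals over at most three disks. For non-overlapping
scatterers the coefficient of $n^2\ln n$ is found to be $\frac{16}3-5\pi$, which
corrects the earlier value. The proof uses an expansion in the number of
distinct scatterers that the particle has met. For overlapping scatterers this
expansion converges geometrically at every density, and shows that the mean
exponent is a real analytic function of $n>0$.

\vspace{2mm}
\noindent {\bf Keywords:} Lyapunov exponent, Lorentz gas, density expansion,
analyticity.
\end{abstract}

\maketitle

\section{Introduction}

In the two-dimensional random Lorentz gas a point particle moves at constant
speed $v$ and is reflected specularly by fixed disks of radius $a$. We treat the
two usual distributions of the disks. In the overlapping model (ov) their
centers are independent and uniformly distributed. In the non-overlapping model
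(nov) they are distributed as in an equilibrium hard-disk gas. We use units in
which $a=v=1$, so that the number density $n$ of the disks is the only parameter.
Reflection from a convex boundary makes nearby trajectories diverge
\cite{Sinai}, and Krylov \cite{Krylov} predicted that at low density the rate
$\lambda_+$ of this divergence is proportional to $n\ln(1/n)$. Van Beijeren,
Dorfman and Latz \cite{vBD,vBLD} obtained the terms of order $n\ln n$ and $n$
from kinetic theory, and De Wijn and Van Beijeren \cite{dWvB} extended the
calculation to arbitrary dimension. For periodic arrays the corresponding
leading terms are studied in Refs.~\cite{Chernov,Dahlqvist,BZ}. Kruis, Panja and
Van Beijeren \cite{KPB} added the terms of order $n^2\ln n$ and $n^2$ for both
random models. As far as we know the expansion has not been carried further.
Those authors point out that the completeness of their terms rests on power
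counting and is not proved, and they ask for results at higher orders and at all
densities.

Here we prove that in both models the equilibrium mean of the exponent satisfies
\begin{multline}
\lambda_+=A_0n\ln n+B_0n+A_1n^2\ln n+B_1n^2\\
-\tfrac43\,n^3\ln^2n+A_2n^3\ln n+B_2n^3+\tfrac23\,n^4\ln^3n+O(n^4\ln^2n)
\label{main}
\end{multline}
as $n\to0$. The four terms on the second line are new. On the first line we
confirm the result of Ref.~\cite{KPB} for the overlapping model and correct it
for the non-overlapping one. For the overlapping model we also obtain a series
for $\lambda_+$ that converges at all densities, with an explicit bound on every
remainder, and we deduce that $\lambda_+$ is analytic in $n$.

The argument has two steps. In the first we follow the trajectory backward from
a collision and list the distinct scatterers it meets, however often it returns
to each of them. Every new scatterer takes a long time to find, and during that
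time the radius of curvature loses memory of its past. This bounds the combined
effect of all later scatterers, with no need to classify recollisions. In the
second step we evaluate the terms with two and three scatterers. The ingredients
we borrow are Sinai's continued fraction \cite{Sinai}, Gallavotti's
representation of the Poisson average by the area of a tube around the trajectory
\cite{Gallavotti}, and the Mayer expansion \cite{Ruelle,Ueltschi}. Deriving
analyticity from contraction and complex weights is an idea familiar from
products of positive random matrices \cite{Ruelle79,Peres}.

Section II defines the exponent and establishes the loss of memory. Section III
contains the convergent expansion and the derivation of Eq.~(\ref{main}), and
ends with the explicit results. In Sec.~IV we compare these with earlier work.
The geometric estimates for three scatterers are proved in the Appendix.

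\section{The positive Lyapunov exponent: General Theory}

We work in the infinite plane. The centers form a Poisson process of intensity
$n$ (ov), or follow the hard-disk Gibbs state at small activity $z$ and density
$n$ (nov). In the equilibrium ensemble the particle sits at the origin,
conditioned to be uncovered, with a uniformly distributed direction. In the
collision ensemble, denoted by $\langle\cdot\rangle$, it sits at the origin on
the boundary of a disk with center $x_0$. The collision angle $\phi_0$ is then
independent of the configuration, and $\beta_0=\sin\phi_0$ is uniform on
$[-1,1]$. The other centers are Poisson distributed outside the unit disk around
the origin (ov), or follow the Gibbs state conditioned to have no center within
distance 2 of $x_0$ (nov).

For a fixed configuration the collision map and time reversal preserve the
measure $\cos\phi\,d\phi\,dl$, with $l$ the arc length, and trajectories that
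graze a disk or hit a corner form a null set \cite{CM}. By translation
invariance the collision ensemble is therefore stationary and reversible. In
particular the free flight times have an infinite sum, so collisions do not
accumulate. The equilibrium ensemble is obtained by weighting each collision with
its flight time. The mean flight time is $1/\nc$, where $\nc$ is the exposed
perimeter divided by $\pi$ times the free area:
\be
\nc^{(\text{ov})}=2n,\qquad \nc^{(\text{nov})}=\frac{2n}{1-\pi n}.
\label{nu}
\ee

Let $\xi$ and $\eta$ be the transverse position and velocity deviations of a
neighboring trajectory, and let $\rho=\xi/\eta$ be the radius of curvature. Up to
an overall sign, a flight of length $\tau$ and a collision act as
\be
(\xi,\eta)\mapsto(\xi+\tau\eta,\eta),\qquad
(\xi,\eta)\mapsto(\xi,\eta+\xi/c),\qquad c=\tfrac12\cos\phi\le\tfrac12 .
\label{maps}
\ee
A collision multiplies $\eta$ by $1+\rho_-/c$, where $\rho_-$ is the incoming
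radius of curvature. By Birkhoff's theorem the growth rate of $\eta$ exists on
almost every trajectory, and its equilibrium mean is
\be
\lambda_+=\nc\left\langle\ln(1+\rho_-/c)\right\rangle .
\label{def}
\ee
This is the quantity calculated in Ref.~\cite{KPB}. Ergodicity is not needed for
Eq.~(\ref{def}), and we do not assume it. In the overlapping model the mean
includes particles trapped in enclosures. These are removed in
Sec.~\ref{encl}.

We number the collisions $j=0,1,2,\dots$ going into the past, and we measure time
backward from collision 0. Let $\tau_j$ be the flight between collisions $j-1$
and $j$, and put $\tau=\tau_1$, $\beta_j=\sin\phi_j$ and $c_j=\frac12\cos\phi_j$.
The outgoing radii of curvature $r_j$ obey
\be
\frac1{r_j}=\frac1{c_j}+\frac1{\tau_{j+1}+r_{j+1}},\qquad 0\le r_j\le c_j .
\label{cf}
\ee
If collision $j$ has no predecessor, we set $r_j=c_j$. At collision 0 we have
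$\rho_-=\tau+r_1$. Since $\langle\ln(1/c_0)\rangle=1$, Eq.~(\ref{def}) becomes
\be
\lambda_+=\nc\left[1+U-\langle W\rangle\right],\qquad
U=\langle\ln(s+\tau)\rangle,\qquad W=\ln\frac{s+\tau}{c_0+\tau+r_1},
\label{split}
\ee
with $s=c_0+c_1$. Only $W$ depends on more than one flight. It satisfies
\be
\frac{c_1-r_1}{s+\tau}\le W\le\frac{c_1-r_1}{c_0+\tau},\qquad
c_1-r_1=\frac{c_1^2}{c_1+\tau_2+r_2}.
\label{Wbound}
\ee

The loss of memory takes the following form. Let $k\ge2$. Suppose that two
backward trajectories, possibly in different configurations, coincide from
collision 1 at time $t_1$ until a time $t_k$. Suppose that their collisions
include ones at the intermediate times $t_2<\dots<t_{k-1}$. Then, with
$\theta_j=t_j-t_{j-1}$,
\be
|r_1-r_1'|\le\frac1{2(1+2\theta_k)}\prod_{j=2}^{k-1}\frac1{(1+2\theta_j)^2}.
\label{memory}
\ee
To prove this, let $M$ be the product of the maps (\ref{maps}) along the common
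piece, in the physical direction of time and ending with collision 1. It has
non-negative entries and determinant one. Both $r_1$ and $r_1'$ are of the form
$(M_{11}\rho+M_{12})/(M_{21}\rho+M_{22})$ with $\rho\in[0,\infty]$, so they differ
by at most $1/(M_{21}M_{22})$. For non-negative initial data neither $\xi$ nor
$\eta$ ever decreases. Over a stretch of duration $\theta$ that ends in a
collision, $\xi$ gains at least $\theta$ times the initial $\eta$, and the final
collision adds at least $2\xi$ to $\eta$. Thus $\eta$ is multiplied by at least
$1+2\theta$, whatever other collisions occur in between. Starting from $(0,1)$ we
get $M_{22}\ge\prod_{j=2}^k(1+2\theta_j)$. Starting from $(1,0)$ we have
$\eta\ge2$ after the first stretch, so $M_{21}\ge2\prod_{j=2}^{k-1}(1+2\theta_j)$.
This proves Eq.~(\ref{memory}). The case $k=2$ also shows that the continued
fraction (\ref{cf}) converges.

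\section{The Density Expansion beyond Second Order}

Subsections A--D deal with the overlapping model and subsection E with the
non-overlapping one. We write
\[
L=\ln\frac1n,\qquad \Lambda=\ln\frac1{2n}-{\cal C},\qquad \hat x=1+x ,
\]
where ${\cal C}$ is Euler's constant. An overbar denotes the average over
independent impact parameters $\beta_j$, uniform on $[-1,1]$, at fixed flight
times. The letter $C$ and the $O$-symbols involve numerical constants only.

\subsection{Expansion in the number of scatterers}

Let $x_0,x_1,x_2,\dots$ be the centers of the distinct scatterers on the backward
trajectory, in the order in which they are first met, at times
$0<t_1=\tau<t_2<\cdots$. For $k\ge1$ let $r_1^{(k)}$ and $W_k$ be the values of
$r_1$ and $W$ when all scatterers except $x_0,\dots,x_k$ are removed. They are
defined for almost all positions, since a large region contains exactly $k$
further centers with positive probability. If $x_k$ does not exist, then
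$W=W_{k-1}$ and we put $W_k=W$. We define
\be
D_1=\langle W_1\rangle,\qquad D_k=\langle W_k-W_{k-1}\rangle\quad(k\ge2).
\ee

The tube of a trajectory is the set of points within distance 1 of it. Its area
grows continuously, at a rate of at most 2. Given $x_0,\dots,x_{j-1}$, call a
position $x_j$ admissible if the tube in the billiard formed by
$x_0,\dots,x_{j-1}$ first reaches it at a time $t_j>t_{j-1}$. Let $2u_j$ be the
area added to the tube between $t_{j-1}$ and $t_j$. Then $u_1=\tau$ and
$u_j\le\theta_j$. Moreover, the map $x_j\mapsto u_j$ carries the area measure
$dx_j$ on admissible positions to $2\,du_j$ on an interval starting at zero. The
first $k$ new scatterers are $x_1,\dots,x_k$ exactly when these are present and
admissible and the tube up to $t_k$ contains no other center. By the Mecke formula
\cite{LP}, any function $\Phi$ of these data therefore satisfies
\be
\langle\Phi;\ x_k\text{ exists}\rangle=n^k\int_{-1}^1\frac{d\beta_0}2
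\int_{\text{adm}}dx_1\cdots dx_k\,e^{-nV_k}\,\Phi,\qquad V_k=2\sum_{j=1}^ku_j .
\label{mecke}
\ee

The trajectories that define $W$, $W_k$ and $W_{k-1}$ coincide until $t_k$. A
change of $r_1$ changes $W$ by at most that amount divided by $c_0+\tau$, and
$c_0+\tau\ge c_0(1+2\tau)$. For $k\ge2$, Eq.~(\ref{memory}) thus gives
\be
|W-W_{k-1}|,\ |W_k-W_{k-1}|\ \le\
\frac1{2c_0(1+2u_1)(1+2u_k)}\prod_{j=2}^{k-1}\frac1{(1+2u_j)^2}.
\label{apriori}
\ee
We insert this in Eq.~(\ref{mecke}), integrate over $x_k,\dots,x_1$ in turn, and
use $\ov{1/c_0}=\pi$. Both differences then have mean at most
$\frac\pi2p^2q^{k-2}$, where
\be
p(n)=\int_0^\infty\frac{2ne^{-2nu}}{1+2u}\,du\le n\ln\Big(1+\frac1n\Big),\qquad
q(n)=\int_0^\infty\frac{2ne^{-2nu}}{(1+2u)^2}\,du<\min(1,n).
\ee
The bound on $p$ is the standard inequality $e^nE_1(n)\le\ln(1+1/n)$ for the
exponential integral. Consequently, for {\em every} $n>0$ and every $k\ge1$,
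\be
\Big|\lambda_+-2n\Big(1+U-\sum_{j=1}^kD_j\Big)\Big|\le\pi n\,p^2q^{k-1}
\le\pi\,n^{k+2}\ln^2\Big(1+\frac1n\Big).
\label{series}
\ee
Since $q<1$, the series converges geometrically at all densities.

The density enters Eq.~(\ref{mecke}) only through $n^ke^{-nV_k}$. Hence $U$ and
all $D_k$ extend to analytic functions of complex $n$ with $x=\text{Re}\,n>0$, and
\be
|D_k(n)|\le\frac\pi2\Big(\frac{|n|}x\Big)^kp(x)^2q(x)^{k-2}\qquad(k\ge2).
\ee
The series converges locally uniformly on the open set $|n|\,q(x)<x$. This set
contains the positive real axis and the half disk $|n|<1$, $x>0$. So {\em the
mean exponent of the overlapping model is real analytic for $0<n<\infty$}.

\subsection{Contributions from two scatterers}

For $k=1$ we have $dx_1=d\tau\,d\beta_1$ in Eq.~(\ref{mecke}). So $\beta_0$,
$\beta_1$ and $\tau$ are exactly independent, and $\tau$ is exponential with rate
$2n$. For any rate $\sigma$ the series of the exponential integral gives
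\be
\int_0^\infty\sigma e^{-\sigma\tau}\ln(s+\tau)\,d\tau=-{\cal C}-\ln\sigma
+\sum_{k\ge1}\frac{(\sigma s)^k}{k!}\Big(\sum_{i=1}^k\frac1i-{\cal C}-\ln\sigma s\Big).
\label{expint}
\ee
We have $\ov s=\pi/4$ and $\ov{s^2}=\frac13+\frac{\pi^2}{32}$. Writing
$s=\cos\alpha\cos\alpha'$ with $\alpha,\alpha'=(\phi_0\pm\phi_1)/2$ gives
$\ov{s\ln s}=\frac43\int_{-\pi/2}^{\pi/2}\cos^4\alpha\,\ln\cos\alpha\,d\alpha
=\frac\pi4(\frac76-2\ln2)$. Therefore
\be
U=\Lambda+\frac\pi2n\Big(\Lambda+2\ln2-\frac16\Big)
+n^2\Big[\Big(\frac23+\frac{\pi^2}{16}\Big)\Big(\Lambda+\frac32\Big)
-2\,\ov{s^2\ln s}\Big]+O(n^3L).
\label{U}
\ee

For given $\tau$, let $R$ be the set of $(\beta_0,\beta_1)$ for which the
two-scatterer trajectory returns to $x_0$ after collision 1. Off $R$ we have
$W_1=0$. The ray leaving collision 1 makes an angle $2|\phi_1|$ with the segment
leading back to the origin. If $\tau>4$ and this ray passes within distance 4 of
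the origin, then $2|\phi_1|\le\arcsin(4/\tau)$. The disk $x_0$ lies within distance
2 of the origin, so for all $\tau$
\be
R\subset\{|\beta_1|\le C/\hat\tau\}.
\label{R}
\ee
On $R$ we have $\tau_2\ge\tau-2$, and Eq.~(\ref{Wbound}) gives
$W_1\le C/(c_0\hat\tau^2)$. Hence $\ov{W_1}\le C\hat\tau^{-3}$. Using
$|e^{-2n\tau}-1+2n\tau|\le2\min(n^2\tau^2,n\tau)$ we obtain
\be
D_1=2nw_0-4n^2w_1+O(n^3L),\qquad w_j=\int_0^\infty\tau^j\,\ov{W_1}\,d\tau .
\label{D1}
\ee

\subsection{Corrections due to a third scatterer}

Put $\Delta=W_2-W_1$. Off $R$ we describe $x_2$ by the flight time $t=t_2-t_1$ and
the impact parameter $\beta_2$, so that $dx_2=dt\,d\beta_2$. Let $\chi=1$ if $x_2$
lies outside the tube of the first flight, and $\chi=0$ otherwise. The tubes of the
two flights intersect in an area $\pi+\Omega$, so that $2u_2=2t-\Omega$. On $R$ we
use $t=u_2$ as the variable instead. With the density-independent function
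\be
H(\tau,t)=\ov{\one_{R^c}\,\chi\,\Delta}
+\frac12\frac{\partial}{\partial t}\,\ov{\one_R\int_{u_2\le t}\Delta\,dx_2}\,,
\label{H}
\ee
Eq.~(\ref{mecke}) becomes
\be
D_2=4n^2\int_0^\infty\!\!\int_0^\infty d\tau\,dt\,e^{-2n(\tau+t)}
\left[H+\ov{\one_{R^c}\,\chi\,\Delta\,(e^{n\Omega}-1)}\right].
\label{D2exact}
\ee

When one flight is long, $H$ is determined by a problem with two scatterers. For
large $t$, let $N\ge1$ be the number of the last collision on the backward
trajectory among $x_0,x_1$ alone. Let $M$ be the product of the maps (\ref{maps})
from collision $N$ to collision 1, both included, and set
\be
F(\tau)=\ov K,\qquad K=\frac1{M_{21}^2\,\big(c_0+\tau+r_1^{(1)}\big)},
\label{F}
\ee
with $K=0$ if $N=\infty$. For large $\tau$, let $\chi_\infty$ be the value of $\chi$
for an infinite first flight. Let $r_1^\infty$ be the value of $r_1$ when only $x_1$
and $x_2$ are present, and set
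\be
G(t)=\ov{\chi_\infty\,(c_1-r_1^\infty)} .
\label{G}
\ee
Let $m=\min(\tau,t)$. In the Appendix we prove that, for a sufficiently large
constant $A$,
\begin{align}
H&=\frac1{6\hat\tau\hat t}+O\Big(\frac1{\hat\tau\hat t\hat m}\Big)
&&\text{for all }\tau,t,\label{Ha}\\
H&=\frac{G(t)}{\hat\tau}+O\Big(\frac1{\hat\tau^2\hat t}\Big)
&&\text{for }\tau\ge A\hat t,\label{Hb}\\
H&=\frac{F(\tau)}{\hat t}+O\Big(\frac1{\hat\tau\hat t^2}\Big)
&&\text{for }t\ge A\hat\tau,\label{Hc}
\end{align}
and that the overlap $\Omega$ of the tubes satisfies
\be
0\le\Omega\le2m,\qquad \ov{\Omega^2}\le Cm,\qquad
\ov{\one_{R^c}\,\chi\,\Delta\,\Omega}=\frac{\frac14\ln\hat m+O(1)}{\hat\tau\hat t}.
\label{Om}
\ee

Letting the larger variable tend to infinity in Eqs.~(\ref{Ha})--(\ref{Hc}) shows
that $F(x)$ and $G(x)$ both equal $1/(6\hat x)+O(\hat x^{-2})$. It follows that
\be
h(\tau,t)=H-\frac{F(\tau)}{\hat t}-\frac{G(t)}{\hat\tau}+\frac1{6\hat\tau\hat t}
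=O\Big(\frac1{\hat\tau\hat t\,\max(\hat\tau,\hat t)}\Big).
\label{h}
\ee
Here we use Eqs.~(\ref{Hb}) and (\ref{Hc}) where they apply, and Eq.~(\ref{Ha}) in
the remaining region, where $\hat\tau$ and $\hat t$ are comparable. Thus the
integrals
\be
I=\int_0^\infty\Big[F(x)+G(x)-\frac1{3\hat x}\Big]dx,\qquad
J=\int_0^\infty\!\!\int_0^\infty h\,d\tau\,dt
\label{IJ}
\ee
converge absolutely. Inserting the exponential factor of Eq.~(\ref{D2exact})
changes $I$ by $O(nL)$. It changes $J$ by at most
$C\int_0^\infty\min(1,nx)\,\hat x^{-2}\ln\hat x\,dx=O(nL^2)$. Since
$\int_0^\infty e^{-2nx}dx/\hat x=\Lambda+O(nL)$, we find
\be
\int_0^\infty\!\!\int_0^\infty e^{-2n(\tau+t)}H\,d\tau\,dt
=\frac{\Lambda^2}6+I\Lambda+J+O(nL^2).
\ee

In the second term of Eq.~(\ref{D2exact}) we use
$|e^{n\Omega}-1-n\Omega|\le n^2\Omega^2e^{n(\tau+t)}$. We also have
$|\Delta|\le C/(c_0\hat\tau\hat t)$ by Eq.~(\ref{memory}), and $m\le\sqrt{\tau t}$.
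The remainder therefore contributes at most
$Cn^4\iint e^{-n(\tau+t)}(\tau t)^{-1/2}d\tau\,dt=O(n^3)$. By Eq.~(\ref{Om}) the
linear term contributes
\be
n^3\iint e^{-2n(\tau+t)}\,\frac{\ln\hat m+O(1)}{\hat\tau\hat t}\,d\tau\,dt
=n^3\int_0^L\!\!\int_0^L\min(x,y)\,dx\,dy+O(n^3L^2).
\ee
In this step we replaced the exponential by the cutoff $\hat\tau,\hat t\le1/n$, at a
cost $O(n^3L^2)$, and substituted $x=\ln\hat\tau$, $y=\ln\hat t$. Altogether
\be
D_2=4n^2\Big(\frac{\Lambda^2}6+I\Lambda+J\Big)+\frac13n^3L^3+O(n^3L^2).
\label{D2}
\ee
By Eq.~(\ref{series}) with $k=2$, all further scatterers together change
$\lambda_+$ by $O(n^4L^2)$.

\subsection{Corrections due to enclosures\label{encl}}

Reference \cite{KPB} is concerned with particles in the unbounded free region. Let
$\lambda_+^{\text{perc}}$ be the equilibrium mean conditioned on this event, which
is invariant under the dynamics.

Suppose that the free region containing the particle is bounded. Its outer
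boundary can be deformed, within the disks, into a polygon through their centers.
So there is a cycle of $k\ge3$ distinct disks, each overlapping the next, whose
polygon winds around the region. The polygon has diameter less than $k$. Hence all
$k$ centers lie within distance $k$ of the particle, and $\rho_-\le k+\frac12$. The
mean number of such cycles is at most $\pi k^2n(4\pi n)^{k-1}$ if $x_0$ is not a
member, and at most $(4\pi n)^{k-1}$ if it is. The first of these bounds also shows
that enclosures have equilibrium probability $O(n^3)$.

The cycles are independent of $\phi_0$, and the average of $\ln[1+(k+1)/c_0]$ over
$\phi_0$ is $O(\ln k)$. Thus all cycles other than triangles containing $x_0$
contribute $O(n^3)$ to the average in Eq.~(\ref{def}). So do triangles containing
$x_0$ that have a fourth center within distance 4 of the particle. The enclosed
particles therefore contribute $\Gamma n^3+O(n^4)$ to $\lambda_+$, with
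\be
\Gamma=\int_{-1}^1\frac{d\beta_0}2\int dx_1\,dx_2\,\ln(1+\rho_-/c_0).
\label{Gamma}
\ee
Here $x_1$ and $x_2$ run over the bounded set of positions for which the three
disks enclose the origin without covering it, and $\rho_-$ is calculated in that
enclosure. Subtracting this contribution and dividing by $1-O(n^3)$ gives
\be
\lambda_+^{\text{perc}}=\lambda_+-\Gamma n^3+O(n^4L).
\label{perc}
\ee

\subsection{Corrections due to the non-overlap condition}

Let $P(E)$ be the probability that a bounded set $E$ contains no center of the
hard-disk gas. For $4\pi ez<1$ the Mayer expansion \cite{Ruelle,Ueltschi} states that
\be
\ln P(E)=\sum_{j\ge1}z^ja_j(E),\qquad
a_j(E)=-\frac1{j!}\int\varphi_j(y_1,\dots,y_j)\,\one_{\{\text{some }y_i\in E\}}\,dy .
\label{mayer}
\ee
The Ursell function $\varphi_j$ is invariant under rigid motions and vanishes
unless the $j$ disks form a connected cluster. It obeys
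$\int|\varphi_j|\,dy_2\cdots dy_j\le j^{j-2}(4\pi)^{j-1}$, so that
$|a_j(E)|\le C^j|E|$. In particular
\be
a_1=-|E|,\qquad a_2=4\pi|E|-\tfrac12\int_E\!\int_E\one_{\{|y-y'|<2\}}\,dy\,dy' .
\label{a2}
\ee
Let $S_j$ be the disk of radius 2 around $x_j$. Then $n=zP(S_0)$, so
$z=n+4\pi n^2+O(n^3)$.

The Georgii--Nguyen--Zessin formula \cite{NZ} now replaces the Mecke formula.
Equation (\ref{mecke}) remains true if the integration is restricted to
non-overlapping disks and $n^ke^{-nV_k}$ is replaced by $z^kP(E_k)/P(S_0)$. Here
$E_k$ is the union of the tube and $S_0,\dots,S_k$. For $k\le3$ we have
$|E_k|=V_k+O(1)$, so the new weight is $n^k\exp[-nV_k+O(n+n^2V_k)]$. Hence, for
small $n$,
\be
\left|z^kP(E_k)/P(S_0)-n^ke^{-nV_k}\right|\le Cn^{k+1}e^{-nV_k/2}.
\label{compare}
\ee
Together with Eq.~(\ref{apriori}), the case $k=3$ shows that
$\langle|W-W_2|\rangle=O(n^3L^2)$. The case $k=2$ shows that the Poisson weight may
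be used in $D_2$, with an error $O(n^3L^2)$. Equations (\ref{Ha})--(\ref{Om}) stay
valid when overlapping positions are excluded from $H$, $F$ and $G$ (see the
Appendix). Thus Eq.~(\ref{D2}) holds with new constants $I'$ and $J'$.

For $U$ and $D_1$ we need the case $k=1$ more accurately. As noted in
Ref.~\cite{KPB}, the disks $x_0$ and $x_1$ are disjoint when
\be
\tau>b=\sqrt{4-(\beta_0-\beta_1)^2}-2s .
\ee
The difference $d=\beta_0-\beta_1$ has density $(2-|d|)/4$ on $[-2,2]$, so
\be
\ov{\sqrt{4-d^2}}=\pi-\frac43,\qquad \ov b=\frac\pi2-\frac43 .
\label{bbar}
\ee
A connected cluster of at most three centers has diameter less than 4. Once $\tau$
exceeds a fixed $\tau_*$, lengthening the flight therefore changes $a_j(E_1)$,
$j\le3$, by a constant amount per unit length, independent of the angles. The terms
with $j\ge4$ add up to $O(n^4\hat\tau)$. So the joint density of
$(\beta_0,\beta_1,\tau)$, relative to uniform impact parameters, is
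\be
f=2n\,\one_{\{\tau>b\}}\,e^{-\sigma\tau}\,(1+n\epsilon_1+n^2\epsilon_2)
+O(n^4e^{-n\tau}),\qquad \sigma=2n+\sigma_2n^2+\sigma_3n^3 .
\label{f}
\ee
The $\sigma_i$ are constants. The $\epsilon_i$ are bounded functions of
$(\beta_0,\beta_1,\tau)$, equal to functions $\epsilon_i^\infty(\beta_0,\beta_1)$ for
$\tau\ge\tau_*$.

For a strip of width 2 the double integral in Eq.~(\ref{a2}) equals $8(\pi-\frac43)$
per unit length, by Eq.~(\ref{bbar}). This fixes $\sigma_2$. Next,
$|E_1|=2\tau+8\pi-\gamma_0-\gamma_1$ for large $\tau$, where
$\gamma_j=\int_{-1}^1[\sqrt{4-(y-\beta_j)^2}-\cos\phi_j]\,dy$ is the area that $S_j$
shares with the rectangular part of the tube. Including the factor $z/[nP(S_0)]$
gives $\epsilon_1^\infty=\gamma_0+\gamma_1$. We thus have
\be
\sigma_2=4\pi-\frac{16}3,\qquad \ov{\epsilon_1^\infty}=3\pi-\frac{16}3 .
\label{sig}
\ee
As a check, Eqs.~(\ref{bbar})--(\ref{sig}) give total probability $1+O(n^2)$ and mean
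flight time $[1-\pi n+O(n^2)]/2n$, in agreement with Eq.~(\ref{nu}).

To evaluate $U$ we replace $\one_{\{\tau>b\}}(1+n\epsilon_1+n^2\epsilon_2)$ by its
value at large $\tau$ and apply Eq.~(\ref{expint}). The difference is supported in
$\tau\le\tau_*$, so it contributes a power series in $n$ without logarithms. Its
first term is $-2n\,\ov{\int_0^b\ln(s+\tau)\,d\tau}$. The error term in Eq.~(\ref{f})
contributes $O(n^3L)$. Since
$(2n/\sigma)(1+n\ov{\epsilon_1^\infty})=1+2n\ov b+O(n^2)$, we obtain
\be
U=\Lambda+n\Big[\Big(\frac{3\pi}2-\frac83\Big)\Lambda-\frac\pi2
-2\,\ov{(s+b)\ln(s+b)}\Big]+n^2(\mu_1\Lambda+\mu_0)+O(n^3L),
\label{Unov}
\ee
with constants $\mu_1$ and $\mu_0$. Likewise, Eq.~(\ref{f}) and the bound
$W_1\le C\one_R/(c_0\hat\tau^2)$ show that Eq.~(\ref{D1}) holds with
\be
w_0'=\int_0^\infty\ov{\one_{\{\tau>b\}}W_1}\,d\tau,\qquad
w_1'=\int_0^\infty\ov{\one_{\{\tau>b\}}(\tau-\epsilon_1/2)W_1}\,d\tau
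\ee
in place of $w_0$ and $w_1$.

We can now assemble both results from Eq.~(\ref{split}). For the overlapping model,
Eqs.~(\ref{series}), (\ref{U}), (\ref{D1}) and (\ref{D2}) give
\begin{multline}
\frac{\lambda_+^{(\text{ov})}}{2n}=1+\Lambda
+n\Big[\frac\pi2\Big(\Lambda+2\ln2-\frac16\Big)-2w_0\Big]\\
+n^2\Big[-\frac23\Lambda^2+\Big(\frac23+\frac{\pi^2}{16}-4I\Big)\Lambda
+1+\frac{3\pi^2}{32}-2\,\ov{s^2\ln s}+4w_1-4J\Big]
-\frac13n^3L^3+O(n^3L^2).
\label{finalov}
\end{multline}
By Eq.~(\ref{perc}), the same formula holds in the unbounded region once
$-\Gamma/2$ is added inside the second square bracket. For the non-overlapping
model, Eqs.~(\ref{nu}) and (\ref{Unov}) and the primed versions of
Eqs.~(\ref{D1}) and (\ref{D2}) give
\begin{multline}
\frac{\lambda_+^{(\text{nov})}}{2n}=1+\Lambda
+n\Big[\Big(\frac{5\pi}2-\frac83\Big)\Lambda+\frac\pi2
-2\,\ov{(s+b)\ln(s+b)}-2w_0'\Big]\\
+n^2\Big[-\frac23\Lambda^2+\kappa_1\Lambda+\kappa_0\Big]
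-\frac13n^3L^3+O(n^3L^2).
\label{finalnov}
\end{multline}
Here $\kappa_1=\mu_1-4I'+\pi g_1$ and $\kappa_0=\mu_0+4w_1'-4J'+\pi g_0$, where
$g_1\Lambda+g_0$ denotes the first square bracket. Both results are of the form
(\ref{main}).

\section{Discussion}

We have proved the low-density expansion of the mean Lyapunov exponent up to an
error $O(n^4\ln^2n)$, for both distributions of the scatterers. The two leading new
logarithms have the same coefficients in both models. The term $n^3\ln^2n$ comes
from two successive long flights, over which $W\approx c_1^2/(\tau t)$. The term
$n^4\ln^3n$ comes from the overlap of their tubes after near backscattering, a
mechanism related to the one behind the logarithm in the diffusion coefficient
\cite{vLW}.

For overlapping scatterers the first line of Eq.~(\ref{finalov}) agrees with
Ref.~\cite{KPB}, where the two-disk integrals were estimated numerically as
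$2w_0\approx0.38$ and $2w_0'\approx0.28$. For non-overlapping scatterers we find
\[
A_1=\tfrac{16}3-5\pi\approx-10.37,
\]
whereas Eq.~(38) of Ref.~\cite{KPB} (arXiv numbering) gives
$-3\pi-(\pi+18\sqrt3-32)/12\approx-9.62$. The physical picture given there is
correct. Inserting $\ov b=\frac\pi2-\frac43$ in Eqs.~(34) and (35) of that paper
reproduces our $\sigma_2$, but its final formula uses the different value quoted in
its Eq.~(32). The constant $B_1$ changes as well. In particular, expanding
$\ln\nc$ in Eq.~(17) of that paper gives $-\frac16$ in place of the $\frac{11}6$ in
its Eq.~(21).

Equation (\ref{series}) is not restricted to low density. It reduces the exponent
of the overlapping model, to any prescribed accuracy, to integrals over finitely
many disks. The analyticity that follows from it holds also at the percolation
threshold of the free region. It concerns the mean over all particles, and we make
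no such claim for $\lambda_+^{\text{perc}}$.

Some questions remain. We have not evaluated the integrals in $A_2$ and $B_2$
numerically, and for the non-overlapping model we have not written out $\mu_1$ and
$\mu_0$, which involve the Mayer term $a_3$. All our statements are about ensemble
means. Identifying these with the exponent of almost every trajectory requires
ergodicity, which we have not proved. Results of that kind are available for
recurrent aperiodic Lorentz gases under uniformity assumptions \cite{CL}. Finally,
Eq.~(\ref{series}) bounds the size of all higher terms, but does not show that they
contain only integer powers of $n$ and $\ln n$.

\appendix\section*{Appendix}

We prove Eqs.~(\ref{Ha})--(\ref{Om}). Throughout we use the bound
\be
|\Delta|\le\frac C{c_0\hat\tau\hat t},
\label{Db}
\ee
which follows from Eq.~(\ref{memory}) with $\theta_2=t$ off $R$ and $\theta_2\ge t$
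on $R$. Since $\ov{1/c_0}$ is finite, any set of values of $\beta_1$ of measure
$\varepsilon$ contributes $O(\varepsilon/\hat\tau\hat t)$ to $H$.

{\em Geometry of the tubes.} Let $Q$ be the point of collision 1, and consider the
tubes around two infinite rays from $Q$ that enclose an angle $2|\phi_1|$. Their
intersection consists of two right triangles with legs 1 and $\cot|\phi_1|$, and a
sector of the unit disk of angle $\pi+2|\phi_1|$. It lies within distance
$1/|\beta_1|$ of $Q$. For finite flights we therefore have
\be
0\le\Omega\le\min(2m,1/|\beta_1|),\qquad
\Omega=\cot|\phi_1|+|\phi_1|-\frac\pi2\quad\text{if }m\ge1/|\beta_1| .
\label{geo}
\ee
Integration over $\beta_1$ gives $\ov{\Omega^2}\le Cm$. Also
$t\le|x_2-Q|\le t+1$. Hence $\chi=1$ if $t>1/|\beta_1|$ or $t>\tau+1$, and
$\chi=\chi_\infty$ if $\tau\ge t+1$.

{\em Both flights long.} Let ${\cal E}=\{|\beta_1|\le C_0/\hat m\}$ with $C_0$ a large
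constant. By Eq.~(\ref{R}) this set contains $R$. Off ${\cal E}$ we have $m>4$,
$m>1/|\beta_1|$, $\chi=1$ and $W_1=0$. Equation (\ref{Wbound}) with $\tau_2=t$ then
gives
\be
\Delta=\frac{c_1^2}{\hat\tau\hat t}\left[1+O(1/\hat m)\right].
\label{Dlong}
\ee
Since $\ov{c_1^2}=\frac16$ and ${\cal E}$ has measure $O(1/\hat m)$, this proves
Eq.~(\ref{Ha}). In the last average of Eq.~(\ref{Om}) the set ${\cal E}$ contributes
$O(1/\hat\tau\hat t)$, because $\Omega\le2m$. Off ${\cal E}$ we have
$c_1^2\,\Omega=1/(4|\beta_1|)+O(1)$ by Eq.~(\ref{geo}). Integrating this over
$\beta_1$ with Eq.~(\ref{Dlong}) completes the proof of Eq.~(\ref{Om}).

{\em First flight much longer, $\tau\ge A\hat t$.} By Eqs.~(\ref{R}) and (\ref{Db}),
the set $R$ contributes $O(1/\hat\tau^2\hat t)$ to $H$. It contributes the same order
to $G/\hat\tau$, because $c_1-r_1^\infty\le C/\hat t$. Off $R$ we have
$\chi=\chi_\infty$ and $\Delta=W_2$. After collision 1 the disk $x_0$ cannot be
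reached in a time less than $\tau-2$. Until then the trajectories with and without
$x_0$ coincide, and they include the collision with $x_2$. Equation (\ref{memory})
with $\theta_2=t$ and $\theta_3=\tau-2-t$ gives
$|r_1^{(2)}-r_1^\infty|\le C/(\hat t^2\hat\tau)$. By Eq.~(\ref{Wbound}),
\[
\Delta=\frac{c_1-r_1^\infty}{\hat\tau}+O\Big(\frac1{\hat\tau^2\hat t}\Big),
\]
and averaging gives Eq.~(\ref{Hb}).

{\em Second flight much longer, $t\ge A\hat\tau$.} Suppose that $N<\infty$ and that
$x_2$ is hit at a distance $\ell\ge1$ after collision $N$. The incoming radius of
curvature at that collision is $\rho=\ell+r_{N+1}$ when $x_2$ is present, and is
infinite when it is absent. With $M$ as in Eq.~(\ref{F}), we get
\[
r_1^{(1)}=\frac{M_{11}}{M_{21}},\qquad
r_1^{(1)}-r_1^{(2)}=\frac1{M_{21}^2\,(\ell+r_{N+1}+M_{22}/M_{21})} .
\]
The first factor of $M$ to act is collision $N$, so
$M_{22}/M_{21}\le c_N\le\frac12$. Also $r_{N+1}\le\frac12$. From $M_{11}\ge1$ and
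$M_{21}\ge2$ we get $K\le1/(2+4\tau)$. Therefore, for some $\vartheta\in[0,1]$,
\be
\Delta=-\ln\Big(1-\frac K{\ell+\vartheta}\Big)
=\frac K{\hat\ell}+O\Big(\frac1{\hat\tau\hat\ell^2}\Big).
\label{DK}
\ee
Off $R$ we have $N=1$, $\ell=t$ and $\chi=1$, so this is the required estimate.

On $R$, the trajectory up to collision $N$ stays in the convex hull of the two
disks, and its tube has area at most $C\hat\tau$. If $N=\infty$, values
$u_2\ge A\hat\tau$ do not occur, in accordance with $K=0$. If $N<\infty$, all such
values occur, with measure $2\,du_2$, and they correspond to hits on the escaping
ray. A length $\ell$ of that ray adds an area between $2\ell-C\hat\tau$ and $2\ell$.
Thus $|\ell-t|\le C\hat\tau$, and replacing $\ell$ by $t$ in Eq.~(\ref{DK}) costs
$O(1/\hat t^2)$. As $R$ has measure $O(1/\hat\tau)$, Eq.~(\ref{Hc}) follows.

{\em Non-overlapping scatterers.} We insert in $H$ the condition that the three
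disks are disjoint. All upper bounds remain valid. Off ${\cal E}$ the condition
holds automatically. Indeed, $m>4$ separates $x_1$ from the other two disks. An
overlap of $x_0$ and $x_2$ would make the ray from $Q$ pass within distance 4 of the
origin, which forces $|\beta_1|\le C/\hat\tau$ as in Eq.~(\ref{R}). So
Eqs.~(\ref{Ha}) and (\ref{Om}) are unchanged. For $\tau\ge A\hat t$, off $R$, the
condition reduces to $|x_1-x_2|>2$, which we insert in $G$. For $t\ge A\hat\tau$ it
reduces to $\tau>b$, which we insert in $F$. With these changes the proofs of
Eqs.~(\ref{Hb}) and (\ref{Hc}) apply as they stand.

\end{document}
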